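\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\spinc}{\mathrm{Spin}^c}

\begin{document}

\title{Knot Floer homology and fibred faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni proved that a null-homologous knot with irreducible complement in a closed 3--manifold is fibred when the top group of its knot Floer homology is $\Z$. We give a short proof by induction along a sutured manifold hierarchy. The inductive step is Thurston's theorem on fibred faces. It replaces the analysis of horizontal surfaces and product annuli in the earlier proofs.
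\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS1}, and Rasmussen \cite{Ra}, attached an abelian group $\HFK(Y,K)$ to a null-homologous knot $K$ in a closed 3--manifold $Y$. A Seifert surface $F$ splits this group into summands $\HFK(Y,K,[F],i)$, $i\in\Z$. For knots in $S^3$, the last nonzero summand occurs at the genus \cite{OS2}. If $F$ is a fibre of genus $g$, the summand with $i=g$ is $\Z$ \cite{OS3}.

The converse of the last statement is a theorem of Ni \cite{N1,N2}. Our purpose is to give a short proof of it.

\begin{thm}\label{main}
Let $Y$ be a closed, connected, oriented 3--manifold, and let $K\subset Y$ be a null-homologous knot with $Y-K$ irreducible. Let $F$ be a Seifert surface for $K$ of genus $g$ such that $\HFK(Y,K,[F],g)\cong\Z$. Then $K$ is a fibred knot with fibre $F$.
\end{thm}

We prove it in the more general form due to Juh\'asz \cite{J2,J3}. Here $\SFH$ is sutured Floer homology with coefficients in $\Z/2$.

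\begin{thm}\label{product}
An irreducible balanced sutured manifold $(M,\gamma)$ such that $\dim\SFH(M,\gamma)=1$ is a product.
\end{thm}

The idea is as follows. The hypothesis passes down a sutured manifold hierarchy, so by induction we may assume that a single surface $S$ decomposes $M$ into a product. Glue $R_+(\gamma)$ to $R_-(\gamma)$ so that $S$ closes up. This gives a manifold $N$ containing surfaces $R$ and $\widehat S$. Since $S$ decomposes $M$ into a product, the classes $[R]+\frac1n[\widehat S]$ are fibred. Since $\dim\SFH(M,\gamma)=1$, the Thurston norm of $N$ is linear near $[R]$. Thus $[R]$ lies in the open cone over a fibred face, and $R$ is a fibre.

Theorem~\ref{main} was first proved for genus one knots in $S^3$ by Ghiggini \cite{Gh}, using contact topology, and Ni's proof builds on his. Juh\'asz replaced the contact topology by his decomposition formula \cite{J2}, and then removed the use of characteristic product regions \cite{J3}. His is the simplest proof we know. Versions for monopole and instanton homology appear in \cite{KM,GL}. These proofs of the general case share a plan. One cuts $M$ along a maximal family of horizontal surfaces and brings its product annuli under control. A cut-and-paste analysis of two decomposing surfaces in opposite classes then shows that a piece which is not a product has Floer homology of rank at least two. None of these three steps occurs below.

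\begin{rem}
We quote Gabai's existence theorem for hierarchies, Thurston's theorem on fibred faces, and the properties of $\SFH$ listed in Subsection~\ref{floer}. The main one of these properties is the decomposition formula, which generalizes the formulas in \cite[Sections 4 and 5]{N1}. It is the tool with which Juh\'asz proves genus detection, and it is also the starting point of his proof of Theorem~\ref{product}. What we shorten is the argument from that point to the conclusion. No quoted result infers a fibration or a product structure from Floer homology.
\end{rem}

Several ingredients are borrowed. Regluing so that a decomposing surface closes up is a device of Gabai, applied to Floer homology in \cite{KM,N3}. Comparing the $\spinc$ structures on either side of a class is Ghiggini's idea. Theorem~\ref{linear} is a local form of the detection of the Thurston norm \cite{OS4,J2}. The relation between Thurston cones and the non-product part of a sutured manifold is studied in \cite{Ag,AZ}. Fibred classes are read off from $\SFH$ in \cite{AFJ}, where Theorem~\ref{product} is an input. What we have not seen elsewhere is the use of fibred faces to carry the product property up a hierarchy.

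Section 2 states the results we quote. Section 3 shows that $M$ is a homology product and defines its closures. In Section 4 we prove that the Thurston norm of a closure is linear near $[R]$. In Section 5 we construct the fibred classes. Section 6 completes the induction.

\section{Preliminaries}

Manifolds are compact and oriented, and surfaces in 3--manifolds are properly embedded and oriented. For a 3--manifold $N$ we identify $H_2(N,\partial N)$ with $H^1(N)$.

\subsection{Sutured manifold hierarchies}

We use the terminology of \cite{Ga,J2}. The boundary of a sutured manifold $(M,\gamma)$ is $R_+(\gamma)\cup\gamma\cup R_-(\gamma)$. In this paper $\gamma$ is always a union of annuli, with cores $s(\gamma)$. The normal of $R(\gamma)=R_+(\gamma)\cup R_-(\gamma)$ points out of $M$ on $R_+(\gamma)$ and into $M$ on $R_-(\gamma)$.

The sutured manifold is \emph{balanced} if $M$ has no closed component, $\gamma$ meets every component of $\partial M$, and $\chi(R_+(\gamma))=\chi(R_-(\gamma))$. It is \emph{taut} if $M$ is irreducible and $R(\gamma)$ is incompressible and norm minimizing in $H_2(M,\gamma)$. It is a \emph{product} if it has the form $(P\times I,\partial P\times I)$, with $R_\pm(\gamma)$ the two ends.

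\begin{defn}
A decomposing surface $S\subset(M,\gamma)$ is \emph{well groomed} if, for each component $V$ of $R(\gamma)$, the intersection $S\cap V$ consists of $k\ge0$ parallel, coherently oriented copies of one non-separating closed curve or non-separating arc.
\end{defn}

\begin{thm}[{Gabai \cite[Theorem 4.2 and Lemma 3.5]{Ga}; see also \cite[Section 8]{J2}}]\label{gabai}
Every taut balanced sutured manifold $(M_0,\gamma_0)$ has a hierarchy
$$(M_0,\gamma_0)\stackrel{S_1}{\rightsquigarrow}(M_1,\gamma_1)\stackrel{S_2}{\rightsquigarrow}\cdots\stackrel{S_\ell}{\rightsquigarrow}(M_\ell,\gamma_\ell)$$
in which $(M_\ell,\gamma_\ell)$ is a product, each $(M_i,\gamma_i)$ is taut and balanced, and each $S_i$ is connected and well groomed, with nonempty boundary.
\end{thm}

\subsection{Sutured Floer homology}\label{floer}

A balanced sutured manifold has a finite dimensional Floer homology $\SFH(M,\gamma)=\bigoplus_\s\SFH(M,\gamma,\s)$ \cite{J1}. Here $\s$ runs over the relative $\spinc$ structures. These are the homology classes of unit vector fields on $M$ that extend a standard field $v_0$ on $\partial M$. The field $v_0$ points outward on $R_+(\gamma)$, inward on $R_-(\gamma)$, and across $\gamma$ from $R_-(\gamma)$ to $R_+(\gamma)$. By definition, $\SFH$ takes disjoint unions to tensor products.

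A structure $\s$ is \emph{outer} for a surface $S$ with unit normal $\nu_S$ if some field representing $\s$ is nowhere equal to $-\nu_S$ on $S$. The following results are stated over $\Z$ in the references, and pass to $\Z/2$ by the universal coefficient theorem.

\begin{thm}[Juh\'asz]\label{juhasz}
Let $(M,\gamma)$ be balanced.
\begin{enumerate}
\item \cite[Theorem 1.3]{J2} Let $(M,\gamma)\stackrel{S}{\rightsquigarrow}(M',\gamma')$, where $S$ has no closed component. Suppose that in each component $V$ of $R(\gamma)$ the closed curves of $S\cap V$ are parallel, coherently oriented and nonzero in $H_1(V)$. Then
$$\SFH(M',\gamma')\cong\bigoplus_{\s\text{ outer for }S}\SFH(M,\gamma,\s).$$
\item \cite[Lemmas 3.9 and 3.10]{J2} Let $t$ be a trivialization of $v_0^\perp$. Let $S$ be a connected decomposing surface such that no component of $\partial S$ lies in $\gamma$, and $\nu_S$ is nowhere parallel to $v_0$ along $\partial S$. Then $\s$ is outer for $S$ if and only if
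$$\langle c_1(\s,t),[S]\rangle=\chi(S)-\tfrac12|S\cap s(\gamma)|-r(S,t).$$
Here $c_1(\s,t)\in H^2(M,\partial M)$ is the relative Chern class, and $r(S,t)$ is the rotation number along $\partial S$, relative to $t$, of the projection of $\nu_S$ to $v_0^\perp$.
\item \cite[Proposition 9.18]{J1}, \cite[Theorem 1.4]{J2} If $M$ is irreducible, then $\SFH(M,\gamma)\ne0$ if and only if $(M,\gamma)$ is taut.
\item \cite[Theorem 1.5]{J2} If $(M,\gamma)$ is the exterior of a knot $K\subset Y$ cut open along a genus $g$ Seifert surface $F$, then $\SFH(M,\gamma)\cong\HFK(Y,K,[F],g)$.
\end{enumerate}
\end{thm}

\subsection{Fibred classes}

Let $N$ be a connected 3--manifold whose boundary is a nonempty union of tori, and let $x$ be the Thurston norm on $H^1(N;\R)$. Call a surface $T\subset N$ \emph{coherent} if on each boundary torus the curves of $\partial T$ are essential and coherently oriented. If $T$ is coherent and meets every boundary torus, then cutting along $T$ gives a sutured manifold $N(T)$. Its surfaces $R_\pm$ are copies of $T$, and its annuli are the pieces of $\partial N$.

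A rational class is \emph{fibred} if some positive multiple is represented by the fibre of a fibration $N\to S^1$. We allow disconnected fibres.

\begin{thm}[{Thurston \cite[Section 3]{Th}}]\label{thurston}
Let $N$ be as above.
\begin{enumerate}
\item Fibres are norm minimizing. A connected, coherent, incompressible surface whose class is fibred is isotopic to a fibre.
\item Suppose that $x$ agrees with a linear function on an open set $U\subset H^1(N;\R)$. If $U$ contains a fibred class, then every nonzero rational class in $U$ is fibred.
\end{enumerate}
\end{thm}

When the fibre has negative Euler characteristic, (2) is the usual statement: the fibred classes are the rational points of the open cones over certain top dimensional faces of the unit ball. Otherwise $N$ is a disk or annulus bundle over the circle, and every nonzero rational class is fibred.

\section{Homology products and their closures}

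The following fact is well known; compare \cite[Proposition 3.1]{N1} and \cite{FJR}. We include the proof.

\begin{prop}\label{homology}
If $(M,\gamma)$ is balanced and $\dim\SFH(M,\gamma)=1$, then $(M,\gamma)$ is a homology product. That is, both inclusions $R_\pm(\gamma)\to M$ induce isomorphisms on integral homology.
\end{prop}

\begin{proof}
Take a Heegaard diagram for $(M,\gamma)$ with curves $\alpha_1,\dots,\alpha_d$ and $\beta_1,\dots,\beta_d$. It builds $M$ from $R_-(\gamma)\times I$ with $d$ one-handles and $d$ two-handles. So $H_*(M,R_-(\gamma))$ is the homology of the complex $\Z^d\to\Z^d$ with matrix $A=(\alpha_i\cdot\beta_j)$. The expansion of $\det A$ has one term $\pm1$ for each generator of the Floer complex, and the sign is the mod 2 grading of that generator. Hence $\det A=\pm\chi(\SFH(M,\gamma))=\pm1$, and $H_*(M,R_-(\gamma))=0$. The transpose of $A$ does the same for $R_+(\gamma)$.
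\end{proof}

\begin{construction}\label{closure}
Let $(M,\gamma)$ be a connected balanced homology product. The surfaces $R_\pm(\gamma)$ are connected, and have the same Euler characteristic and the same number of boundary circles. Glue them by any orientation preserving diffeomorphism. We obtain a manifold $N$ whose boundary is a union of tori, and a connected, coherent, non-separating surface $R\subset N$ with $N(R)=(M,\gamma)$. We call $(N,R)$ a \emph{closure} of $(M,\gamma)$.

Suppose that $(M,\gamma)$ is taut and $R$ is not a disk. Then $R$ is incompressible and $N$ is irreducible. The nontrivial group $\pi_1(R)$ injects into the kernel of the nonzero homomorphism $[R]\colon\pi_1(N)\to\Z$. So $N$ is not a solid torus, and therefore $\partial N$ is incompressible.
\end{construction}

\section{Local linearity of the Thurston norm}

\begin{thm}\label{linear}
Let $(M,\gamma)$ be connected, taut and balanced, with $\dim\SFH(M,\gamma)=1$. Let $(N,R)$ be a closure such that $x([R])=-\chi(R)$. Then $x$ agrees with a linear function on a neighbourhood of $[R]$.
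\end{thm}

We keep these hypotheses for the whole section. They imply that $R$ is not a disk. The decomposition formula does not allow closed components, so we first find connected surfaces in the classes near $[R]$. The argument is McMullen's \cite[Proposition 6.1]{Mc}; see also \cite[Section 3]{AFJ}.

\begin{lem}\label{connected}
There is a neighbourhood $U$ of $[R]$ in which every rational class has a positive multiple represented by a connected, coherent, incompressible surface $T$ with $x([T])=-\chi(T)$.
\end{lem}

\begin{proof}
For $\phi\in H^1(N;\R)$, let $\R_\phi$ be the rank one local system with holonomy $e^\phi$. Its cellular boundary matrices depend continuously on $\phi$, so the set
$$W=\{\phi : H_1(N;\R_\phi)=0\}$$
is open. Suppose that $\phi=\lambda[T']$ for a surface $T'$ and a real number $\lambda$, and let $X$ be $N$ cut along $T'$. The local system is trivial on $T'$ and on $X$. So there is a Mayer--Vietoris sequence
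$$\cdots\to H_j(T';\R)\xrightarrow{\ i_+-e^\lambda i_-\ }H_j(X;\R)\to H_j(N;\R_\phi)\to H_{j-1}(T';\R)\to\cdots,$$
where $i_\pm$ are the two push-offs. For $T'=R$, the maps $i_\pm$ are isomorphisms by Proposition~\ref{homology}. Then $i_+-e^\lambda i_-$ is invertible for all but finitely many $\lambda$. Thus $\lambda_0[R]\in W$ for some $\lambda_0>0$. Put $U=\lambda_0^{-1}W-\{0\}$.

Let $\alpha\in U$ be rational. As $N$ is irreducible with incompressible boundary, some positive multiple of $\alpha$ is represented by a coherent, incompressible, norm minimizing surface $T'$. Apply the sequence to $\phi=\lambda_0\alpha\in W$. It shows that $H_0(T';\R)$ injects into $H_0(X;\R)$. So the connected graph dual to $T'$ has no more edges than vertices, and its first Betti number is at most one.

The class of each component of $T'$ is pulled back from this graph. Hence all these classes are multiples of $\alpha$, and some component $T$ represents a positive multiple. It is norm minimizing, being a component of a norm minimizing surface. It is not a disk or a sphere, because these are null-homologous in $N$. So $x([T])=-\chi(T)$.
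\end{proof}

On each torus $P\subset\partial N$, choose an oriented simple closed curve $m_P$ with $\langle[R],m_P\rangle>0$. Put two oppositely oriented parallel copies of $m_P$ on $P$ as sutures. This gives a balanced sutured manifold $(N,\mu)$.

\begin{lem}\label{euler}
There are linear functions $e_\s\colon H^1(N;\R)\to\R$, indexed by the $\spinc$ structures on $(N,\mu)$, with the following property. If $T$ is a connected coherent surface and $\langle[T],m_P\rangle>0$ for all $P$, then
$$\SFH(N(T))\cong\bigoplus_{e_\s([T])=-\chi(T)}\SFH(N,\mu,\s).$$
\end{lem}

\begin{proof}
Give each $P$ a flat metric in which the sutures are straight. Let $m$ be the constant unit field in the direction of $m_P$. We may choose $v_0$ orthogonal to $m$, and then $m$ determines a trivialization $t$ of $v_0^\perp$. Define
$$e_\s(\alpha)=-\langle c_1(\s,t),\alpha\rangle-\sum_P\langle\alpha,m_P\rangle.$$

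Isotope $T$ to meet $\partial N$ orthogonally in straight lines. Then $T$ is a decomposing surface in $(N,\mu)$, and $T\cap R(\mu)$ consists of arcs. After the decomposition, each annulus of $\partial N-T$ carries one suture, isotopic to its core. So the result is $N(T)$, and Theorem~\ref{juhasz}(1) applies.

Along $\partial T$, the normal $\nu_T$ has positive inner product with $m$. Hence it is nowhere parallel to $v_0$, and $r(T,t)=0$. Moreover $|T\cap s(\mu)|=2\sum_P\langle[T],m_P\rangle$. By Theorem~\ref{juhasz}(2), $\s$ is outer for $T$ exactly when $e_\s([T])=-\chi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $\mathcal S$ be the finite set of $\s$ with $\SFH(N,\mu,\s)\ne0$. Apply Lemma~\ref{euler} to $R$. Since $\dim\SFH(N(R))=1$, exactly one $\s_0\in\mathcal S$ satisfies $e_{\s_0}([R])=x([R])$. By continuity, we can shrink the neighbourhood $U$ of Lemma~\ref{connected} so that every $\alpha\in U$ satisfies
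$$\langle\alpha,m_P\rangle>0\ \text{ for all }P,\qquad e_\s(\alpha)\ne x(\alpha)\ \text{ for all }\s\in\mathcal S-\{\s_0\}.$$

Let $\alpha\in U$ be rational, and let $T$ be the surface given by Lemma~\ref{connected}. It meets every boundary torus, so $N(T)$ is balanced. It is incompressible and norm minimizing in the irreducible manifold $N$, so $N(T)$ is taut. Hence $\SFH(N(T))\ne0$ by Theorem~\ref{juhasz}(3). By Lemma~\ref{euler}, some $\s\in\mathcal S$ has $e_\s([T])=x([T])$, and so $e_\s(\alpha)=x(\alpha)$. This forces $\s=\s_0$. Thus $x=e_{\s_0}$ at the rational points of $U$, and by continuity on all of $U$.
\end{proof}

\section{Fibred closures}

No Floer homology is used in this section.

\begin{thm}\label{fibred}
Let $(M,\gamma)$ be a connected balanced homology product. Suppose that a well groomed surface $S$ decomposes it into a product $(M',\gamma')$. Then there are a closure $(N,R)$ and a surface $\widehat S\subset N$ with the following property. For every $n\ge1$, the oriented cut-and-paste $\Sigma_n$ of $\widehat S$ with $n$ parallel copies of $R$ is the fibre of a fibration $N\to S^1$.
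\end{thm}

Write $R_\pm=R_\pm(\gamma)$ and $c_\pm=S\cap R_\pm$. The normal of $S$ co-orients $c_\pm$ in $R_\pm$.

\begin{lem}\label{match}
Some orientation preserving diffeomorphism $h\colon R_+\to R_-$ takes $c_+$ to $c_-$ and preserves their co-orientations.
\end{lem}

\begin{proof}
The family $c_\pm$ consists of $k_\pm$ parallel copies of a non-separating curve or arc, and such a curve or arc is dual to a primitive class. So $k_\pm$ is the divisibility of the restriction of $[S]\in H^1(M;\Z)$ to $R_\pm$, where the zero class has divisibility $0$. Both restriction maps are isomorphisms, so $k_+=k_-$.

The arcs of $S\cap\gamma$ match the endpoints of $c_+$ with those of $c_-$. Hence $c_+$ and $c_-$ meet the same number of boundary circles. So, if they are nonempty, they have the same type: both are closed curves, or both are arcs with ends on one boundary circle, or both are arcs joining two boundary circles. By the classification of surfaces, any two co-oriented non-separating curves or arcs of the same type are related by an orientation preserving diffeomorphism. Note that $h$ is allowed to match the boundary circles in any order.
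\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibred}]
Form the closure $(N,R)$ using $h$. Then $S$ closes up to an oriented surface $\widehat S$ transverse to $R$. Put $c=\widehat S\cap R$. Take the copies $R_1,\dots,R_n$ of $R$ in a collar in which $\widehat S$ is vertical.

Cut $N$ along $\widehat S\cup R_1\cup\dots\cup R_n$. Call a face of a piece positive if its normal points outward, and negative otherwise. As sutured manifolds, the pieces are $(M',\gamma')$ and $n-1$ copies of $R\times I$ decomposed along $c\times I$. All of them are products.

Let $\delta$ be a curve or arc of $\widehat S\cap R_j$. Of the four quadrants around $\delta$, one has two positive faces and one has two negative faces. In each of the other two, a positive face meets a negative face, and this edge contributes a strip $\delta\times I$ to the vertical boundary of a piece. The vertical boundary of the pieces consists of these strips together with the part lying in $\partial N$. We can isotope the product structures so that each strip is a union of $I$--fibres.

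The oriented cut-and-paste at $\delta$ rounds off the first two quadrants. It joins the other two by identifying their strips, top to top and bottom to bottom. So $N$ cut along $\Sigma_n$ is obtained by gluing products along vertical strips. It is therefore a product, whose horizontal boundary is the two sides of $\Sigma_n$. Its $I$--coordinate defines the required map $N\to S^1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{product}]
By Theorem~\ref{juhasz}(3), $(M,\gamma)$ is taut, so it has a hierarchy as in Theorem~\ref{gabai}. We use induction on the length $\ell$ of the hierarchy. If $\ell=0$, then $(M,\gamma)$ is a product.

Let $\ell>0$. The space $\SFH(M_1,\gamma_1)$ is a summand of $\SFH(M,\gamma)$ by Theorem~\ref{juhasz}(1), and is nonzero by Theorem~\ref{juhasz}(3). So it has dimension one, and $(M_1,\gamma_1)$ is a product by induction. In particular, the components of $M$ that miss $S_1$ are products. Discarding them, we may assume that $M$ is connected.

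By Proposition~\ref{homology}, $(M,\gamma)$ is a homology product. If $R_+(\gamma)$ is a disk, then $\partial M$ is a sphere with one suture, so $M$ is a ball and a product. Assume that $R_+(\gamma)$ is not a disk, and apply Theorem~\ref{fibred} to $S_1$. We obtain a closure $(N,R)$ in which the classes
$$\alpha_n=\tfrac1n[\Sigma_n]=[R]+\tfrac1n[\widehat S]$$
are fibred. The fibre $\Sigma_n$ is norm minimizing. It has no disk components, since $N$ is not a solid torus. Hence
$$x(\alpha_n)=-\tfrac1n\chi(\Sigma_n)=-\chi(R)-\tfrac1n\chi(\widehat S).$$
Letting $n\to\infty$ gives $x([R])=-\chi(R)$.

By Theorem~\ref{linear}, $x$ is linear on an open neighbourhood of $[R]$. This neighbourhood contains $\alpha_n$ for large $n$. So $[R]$ is fibred by Theorem~\ref{thurston}(2), and $R$ is a fibre by Theorem~\ref{thurston}(1). Therefore $(M,\gamma)=N(R)$ is a product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
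Let $(M,\gamma)$ be the exterior of $K$ cut open along $F$. It is balanced. A sphere in $M$ bounds a ball in $Y-K$, and this ball misses $F$ because $F$ is connected and has boundary $K$. So $M$ is irreducible. By Theorem~\ref{juhasz}(4) and the universal coefficient theorem, $\dim\SFH(M,\gamma)=1$. Theorem~\ref{product} gives $(M,\gamma)\cong(F\times I,\partial F\times I)$. Thus the exterior of $K$ fibres over the circle with fibre $F$.
\end{proof}

\end{document}
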